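# A SHORT PROOF OF THE ANALYTICITY OF THE SUSCEPTIBILITY FUNCTION FOR UNIMODAL MARKOVIAN MAPS

Claude

*Autonomous unpublished manuscript*

> *Abstract.* Jiang and Ruelle proved that the susceptibility function of an analytic unimodal Markovian map is meromorphic in $\mathbf C$ and has no pole on the unit circle. We give a proof that requires no analysis of the singularities of the invariant density. Meromorphy is read off from the resolvent of a compact operator. Poles on the circle are excluded by one substitution in an integral.

The theorem below is due to Jiang and Ruelle [JR], after a special case treated in [Ru1]. Their proof, the only one we know, follows the invariant density $\rho$ through its singularities on the postcritical orbit. It sorts the endpoints of a Markov partition into two types, checks matching conditions case by case, constructs singular eigenfunctions, and splits the susceptibility into three parts. Related work on other maps, [Ba] and [Ru2], also starts by isolating the singular part of $\rho$.

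The present note needs none of these steps. The susceptibility makes sense for a whole Banach space of densities, and the absence of poles on the circle is a closed condition on the density. It can therefore be checked on the iterates of a polynomial, where it reduces to the cancellation of a simple pole. We have not found this argument in the literature. The change of variable, the two operators and the construction of $\rho$ are taken from [Ru1] and [JR], and we prove what we use of them.

**Setup.**

Let $f$ be a real analytic, topologically mixing map of $I=[a,b]$ to itself. It has a single critical point $c\in(a,b)$, with $f''(c)<0$, $fc=b$ and $f^2c=a$. The set $P=\{f^nc:n\ge1\}$ is supposed finite, and the periodic orbits strictly repelling. In particular $c\notin P$.

Choose $q$ so that $f^qP$ is the periodic orbit contained in $P$. Let $p$ be its period, doubled if its multiplier is negative. There is then $\Lambda>1$ such that
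$$f^pv=v,\qquad (f^p)'(v)=\Lambda^2\qquad\text{for all }v\in f^qP.\tag{1}$$
Integrals are over $I$, with respect to Lebesgue measure, unless another domain is shown.

**Theorem.**

*Let $f$ be as above and satisfy Assumption A below. Then $f$ has exactly one absolutely continuous invariant probability measure $\rho(x)\,dx$. For $X$ real analytic on $I$ and $A\in C^1(I)$, the series*
$$\Psi(\lambda)=\sum_{n=0}^\infty\lambda^n\int\rho\,X\,(A\circ f^n)'$$
*has a meromorphic continuation to $\mathbf C$ with no pole on $|\lambda|=1$. More precisely, $(1-\Lambda\lambda^p)\Psi(\lambda)$ has no pole in $|\lambda|\le1$.*

**Change of variable.**

The points of $P\cup\{c\}$ cut $I$ into closed intervals $I_1,\dots,I_m$. Each of them is mapped monotonically onto a union of intervals $I_k$. Let $\omega:J\to I$ be an increasing homeomorphism whose restriction to each $J_k=\omega^{-1}I_k$ extends holomorphically to a neighborhood of $J_k$. When $fI_j\supset I_k$, put
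$$\psi_{jk}=\omega^{-1}\circ(f|I_j)^{-1}\circ\omega:\ J_k\to J_j.$$
In [JR], following [Ji] and [BJR], $\omega$ also has prescribed expansions at the endpoints of the $J_k$. We shall not use them: any $\omega$ with the following property will do.

**Assumption A.**

*There are bounded connected open sets $U_k\subset\mathbf C$, with $U_k\supset J_k$, such that every $\psi_{jk}$ extends to a holomorphic map of $U_k$ into a compact subset of $U_j$.*

The $U_k$ can be shrunk. By the Schwarz–Pick theorem [Mi, Theorem 2.11], a holomorphic map between bounded domains that is not a covering strictly decreases Poincaré distances. Hence $\psi_{jk}$ sends the closed Poincaré $\epsilon$-neighborhood of $J_k$, which is compact, into the open $\epsilon$-neighborhood of $J_j$. We replace the $U_k$ by these open neighborhoods. We take $\epsilon$ so small that $\psi_{jk}$, $\omega$, $f'\circ\omega$ and $X\circ\omega$ extend holomorphically from $J_k$ to a neighborhood of $\bar U_k$.

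**Transfer operators.**

For $\phi\in L^1(I)$ define
$$({\cal L}\phi)(x)=\sum_{fy=x}\frac{\phi(y)}{|f'(y)|},\qquad {\cal L}_0\phi={\cal L}(f'\phi).$$
For bounded measurable $B$ we have $\int({\cal L}\phi)\,B=\int\phi\,(B\circ f)$. The operator ${\cal L}$ preserves positivity and integrals, and does not increase the $L^1$ norm.

The map $\phi\mapsto\hat\phi=(\phi\circ\omega)\,\omega'$ is an isometry of $L^1(I)$ onto $L^1(J)$. Let $H$ consist of those $\phi$ for which each $\hat\phi|J_k$ extends to a bounded holomorphic function $\hat\phi_k$ on $U_k$. With the norm $\max_k\sup_{U_k}|\hat\phi_k|$, this is a Banach space continuously embedded in $L^1(I)$. It is dense there, since the $\hat\phi_k$ may be arbitrary polynomials. Its elements are continuous outside a finite set. By the choice of $\epsilon$, it contains the polynomials, and multiplication by $X$ or $f'$ is bounded on it.

The chain rule gives
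$$\widehat{({\cal L}\phi)}_k=\sum_{j:\,fI_j\supset I_k}\pm\,\psi_{jk}'\cdot(\hat\phi_j\circ\psi_{jk}),$$
with the sign of $f'$ on $I_j$. The right-hand side involves $\hat\phi_j$ only on a compact subset of $U_j$. By Montel's theorem, *${\cal L}$ is compact on $H$, and therefore so is ${\cal L}_0$.*

We shall use the Riesz theory of a compact operator $K$ [DS, Theorem VII.4.5]: the nonzero spectrum of $K$ consists of eigenvalues, and $(1-\lambda K)^{-1}$ is an operator-valued meromorphic function on $\mathbf C$.

**The invariant density.**

Let $H_0=\{\phi\in H:\int\phi=0\}$. We show, by the argument of [Ru1, Lemma 4], that ${\cal L}|H_0$ has spectral radius less than $1$.

Suppose ${\cal L}\phi=\mu\phi$ with $0\ne\phi\in H_0$. Since $\int\phi=0$, the argument of $\phi$ is not constant. So there are two open intervals on which $\phi\neq0$ and on which $\phi/|\phi|$ has disjoint ranges. By mixing, for large $n$ the image of each under $f^n$ meets both outer thirds of $I$, and thus contains the middle third. Almost everywhere on that third, the sum defining ${\cal L}^n\phi$ has two terms with different arguments, so that $|{\cal L}^n\phi|<{\cal L}^n|\phi|$. Integration over $I$ gives $|\mu|^n\int|\phi|<\int|\phi|$, hence $|\mu|<1$.

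Let $\phi_0$ be the multiple of $(x-a)(b-x)$ with integral $1$, and put $\phi_N={\cal L}^N\phi_0$. The differences $\phi_{N+1}-\phi_N={\cal L}^N(\phi_1-\phi_0)$ decay exponentially in $H$. Therefore
$$\phi_N\to\rho\quad\text{in }H,\tag{2}$$
where $\rho\ge0$, $\int\rho=1$ and ${\cal L}\rho=\rho$. Moreover
$${\cal L}^n\phi\to\rho\int\phi\quad\text{in }L^1,\qquad\text{for every }\phi\in L^1(I).\tag{3}$$
[For $\phi\in H$ this holds because $\phi-\rho\int\phi\in H_0$. It extends to $L^1$ because $H$ is dense and $\|{\cal L}^n\|_{L^1}\le1$.] By (3), $\rho$ is the only invariant probability density.

If $W$ is Lipschitz on $I$ and $W(a)=W(b)=0$, then $\int W'=0$. Integration by parts and (3) give
$$\int W\,(A\circ f^n)'=-\int({\cal L}^nW')\,A\ \longrightarrow\ 0\qquad(n\to\infty).\tag{4}$$

**Continuing $\Psi(\lambda)$.**

For $\phi\in H$, let $\Psi_\phi$ be the series obtained from $\Psi$ by putting $\phi$ in place of $\rho$. Repeated use of the identity $\int\phi\,(B\circ f)'=\int({\cal L}_0\phi)\,B'$, valid for $B\in C^1(I)$, gives for small $|\lambda|$
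$$\Psi_\phi(\lambda)=\sum_{n=0}^\infty\lambda^n\int A'\,{\cal L}_0^n(X\phi)=\int A'\,(1-\lambda{\cal L}_0)^{-1}(X\phi).\tag{5}$$
[The series appears in [Ru1] and [JR]. The resolvent form appears in [Ba], for piecewise expanding maps and $|\lambda|<1$.] Since ${\cal L}_0$ is compact on $H$, we conclude:

*$\Psi_\phi$ is meromorphic in $\mathbf C$, and each of its Laurent coefficients, at any point, is a continuous linear function of $\phi\in H$.*

**An asymptotic recurrence.**

Fix $N\ge1$, and let $\kappa_n$ be the coefficient of $\lambda^n$ in $\Psi_{\phi_N}$. We claim that
$$\kappa_{n+p}-\Lambda\kappa_n\to0\qquad(n\to\infty).\tag{6}$$
Since $\phi_N={\cal L}^N\phi_0$, we have
$$\kappa_n=\int Y\,(A\circ f^{n+N})',\qquad Y=\frac{\phi_0\cdot(X\circ f^N)}{(f^N)'}.$$
Because $c\notin P$, an orbit visits $c$ at most once, and the orbits of $a$ and $b$ never do. So every critical point of an iterate of $f$ is interior to $I$ and nondegenerate, with critical value in $P$. Thus $Y$ vanishes at $a$ and $b$, and is analytic on $I$ except for at most simple poles at the finitely many critical points of $f^N$. If these poles were absent, (4) would apply directly.

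Let $z$ be a critical point of $f^N$, and put $F=f^{q+N}$. Then $Fz\in f^qP$. By (1), the functions $F$ and $f^p\circ F$ have the same value at their nondegenerate critical point $z$, and $(f^p\circ F)''(z)=\Lambda^2F''(z)$. Near $z$ we may therefore write
$$F=Fz\pm\xi^2,\qquad f^p\circ F=Fz\pm\eta^2,$$
with the same sign in both. Here $\xi,\eta$ are real analytic and vanish at $z$, and $\eta'(z)=\Lambda\xi'(z)>0$. On a small open interval $V$ around $z$, the increasing analytic diffeomorphism $h=\eta^{-1}\circ\xi$ satisfies $f^p\circ F\circ h=F$. Hence
$$hz=z,\qquad h'(z)=1/\Lambda,\qquad f^{n+p+N}\circ h=f^{n+N}\quad(n\ge q).\tag{7}$$

Take a smooth cutoff $\chi_z$ equal to $1$ near $z$, whose support is a compact subset of $V\cap hV$ containing no other critical point of $f^N$. Put $Y_z=\chi_zY$. For $n\ge q$, the substitution $x=hy$ and (7) give
$$\int Y_z\,(A\circ f^{n+p+N})'=\int_V(Y_z\circ h)\,(A\circ f^{n+N})'.$$
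[Both integrands are bounded, since the derivatives are $O(|x-z|)$.] The contribution of $Y_z$ to $\kappa_{n+p}-\Lambda\kappa_n$ is therefore
$$\int_V(Y_z\circ h-\Lambda Y_z)\,(A\circ f^{n+N})'.$$
Composition with $h$ multiplies the residue of a simple pole at $z$ by $1/h'(z)=\Lambda$, so the poles cancel. Thus $Y_z\circ h-\Lambda Y_z$ is smooth, with compact support in $V$, and the contribution tends to $0$ by (4).

The remainder $Y-\sum_zY_z$ is smooth and vanishes at $a$ and $b$, so (4) applies to it as well. This proves (6).

**Location of the poles.**

By (6), the Taylor coefficients at $0$ of the meromorphic function $(1-\Lambda\lambda^p)\Psi_{\phi_N}(\lambda)$ tend to $0$. This function is therefore holomorphic for $|\lambda|<1$, and is $o\big(1/(1-|\lambda|)\big)$ as $|\lambda|\uparrow1$. The last estimate excludes a pole on the unit circle.

Thus, at every point of the closed unit disk, the Laurent coefficients of negative index of $(1-\Lambda\lambda^p)\Psi_\phi(\lambda)$ vanish when $\phi=\phi_N$. They depend continuously on $\phi\in H$, so by (2) they also vanish when $\phi=\rho$. Since $\Lambda>1$, the factor $1-\Lambda\lambda^p$ has no zero on $|\lambda|=1$. The theorem is proved. ∎

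**Remarks.**

The proof in [JR] also allows $X$ to be continuous on $I$ and analytic on each closed $I_k$ separately. So does this one. Multiplication by $X$ is still bounded on $H$. Near a critical point, $f^N$ takes its values in a single $I_k$, so $Y$ is still meromorphic there. Elsewhere $Y$ is locally Lipschitz, which suffices for (4).

Formula (5) places all the poles of $\Psi$ among the inverse eigenvalues of ${\cal L}_0$ on $H$. A comment following the proof in [JR] identifies those outside the unit disk as inverse eigenvalues of ${\cal L}$. That complement is not part of the theorem and is not reproved here.
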